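\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\tO}{\widetilde O}

\title{Sharp Thresholds for Semidefinite Multisection with Many Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when the standard semidefinite relaxation of multisection returns the planted partition of a stochastic block model with $k$ clusters of size $m$ and edge probabilities $p>q$. Sharp thresholds were known for $k=O(\log n)$, where $n=km$. We find the sharp threshold for sparse and dense graphs, and for every superpolylogarithmic $m$ that is not within a polylogarithmic factor of $\sqrt n$. Put $\sigma=\sqrt{nq(1-q)}$. Once $k$ and $\sigma$ are much larger than $\log n$, the threshold is $m(p-q)=\kappa\sigma$. With fewer than $\sqrt n$ clusters, $\kappa=2$. With more, $\kappa$ is the value of a linear program over nonnegative polynomials, and it climbs a staircase $\frac12,1,\frac{1+\sqrt7}{3},\sqrt2,\dots$ as $m$ passes the successive powers of $\sigma$.
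\end{abstract}

\section{Introduction}

When a semidefinite program (SDP) finds the communities of a graph, it also certifies that no better partition exists. It is therefore natural to ask exactly when this happens. In the stochastic block model $\mathcal G_{p,q,k}$, a set of $n=km$ vertices is split into hidden clusters $P_1,\dots,P_k$ of size $m$. Pairs are joined independently, with probability $p$ inside a cluster and $q$ otherwise. Let $Y^*$ be the $0/1$ matrix indicating the pairs in a common cluster. The multisection SDP \eqref{sdp} is \emph{tight} if $Y^*$ is its unique optimum.

Agarwal, Bandeira, Koiliaris and Kolla \cite{ABKK} studied $p=\alpha\log m/m$ and $q=\beta\log m/m$. For $k=o(\log n)$ they proved tightness down to the information-theoretic limit $\sqrt\alpha-\sqrt\beta=1$, and for $k=\Theta(\log n)$ they gave a weaker guarantee. Guo, Fang and Lu \cite{GFL} recently found the exact boundary for the same $p,q$ when $k\sim\gamma\log m$. For larger $k$, the available results determine the threshold only up to constant factors. In this paper we give one formula that covers both of those results and almost all other parameters.

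Write $x\lll y$ if $y/x$ grows faster than every power of $\log n$. We assume throughout that, for some constant $c_0>0$,
\begin{equation}\label{standing}
k\ge2,\qquad 1\lll m,\qquad 0<q<p\le1-c_0,\qquad mp\ge c_0\log n .
\end{equation}
The signal and the spectral noise are
\[
\mu=m(p-q),\qquad \sigma=\sqrt{nq(1-q)} .
\]
Let $X=\mu-\Bin(m,p)+\Bin(m,q)$, with independent binomials, and let $\zeta$ be the least number with $\Prob(X>\zeta)\le1/n$. Thus $\zeta$ measures how much of the signal is lost at the worst vertex.

Let $F_0=1$, $F_1=x$ and $F_{j+1}=xF_j-F_{j-1}$ be the orthonormal polynomials of the semicircle law on $[-2,2]$. We define $\kappa$ in two cases.
\begin{itemize}
\item[(I)] If $\sqrt n\lll m$, or if $\sigma\le m^{o(1)}$, put $\kappa=2$.
\item[(II)] If $m\lll\sqrt n$, put
\begin{equation}\label{LP}
\kappa=\sup\Big\{c_1:\ \text{the polynomial }1+\sum_{j\ge1}c_jF_j\text{ is nonnegative on }[-2,2],\ \ 0\le c_j\le\frac m{\sigma^j}\Big\}.
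\end{equation}
\end{itemize}
When both cases apply, the two values agree up to $o(1)$, by Lemma~\ref{lem:LP}(a). Finally, put
\[
\Phi=\begin{cases}\kappa\sigma&\text{if }\zeta\le\sigma,\\ \zeta+\sigma^2/\zeta&\text{if }\zeta>\sigma.\end{cases}
\]

\begin{theorem}\label{main}
Let $G\sim\mathcal G_{p,q,k}$. Assume \eqref{standing} and one of (I), (II), and fix $\varepsilon>0$. With probability $1-o(1)$:
\begin{itemize}
\item if $\mu\ge(1+\varepsilon)\Phi$, the SDP \eqref{sdp} is tight;
\item if $\mu\le(1-\varepsilon)\Phi$, then $Y^*$ is not an optimum of \eqref{sdp}.
\end{itemize}
If neither (I) nor (II) holds, the first statement remains true with $\kappa=2$.
\end{theorem}

For the $p,q$ of \cite{ABKK} and $k/\log m\to\gamma$, the theorem specializes to the threshold of \cite{ABKK} when $\gamma=0$, and to that of \cite{GFL} when $\gamma>0$. Here are three further specializations. Let $\kappa_r$ be the value of \eqref{LP} when the upper bounds on the $c_j$ are replaced by the requirement that the degree be at most $r$.

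\begin{corollary}\label{cor}
Under \eqref{standing}, both conclusions of Theorem~\ref{main} hold with $\Phi$ replaced by:
\begin{enumerate}
\item $2\sigma$, if $\log n\ll k\lll\sqrt n$ and $\sigma\gg\log n$;
\item $\kappa_r\sigma$, if $m\lll\sqrt n$ and $\sigma^r\ll m\ll\sigma^{r+1}$ for a fixed $r\ge1$;
\item $\theta\sqrt{mq(1-q)\log n}$, if $mq\gg\log n$ and $k/\log n\to\gamma<\infty$, where $\theta=2+\gamma/2$ for $\gamma\le4$ and $\theta=2\sqrt\gamma$ for $\gamma\ge4$.
\end{enumerate}
The constants $\kappa_r$ tend to $2$, with $\kappa_1=\frac12$, $\kappa_3=\frac{1+\sqrt7}3$ and $\kappa_{2h}=2\cos\frac\pi{h+2}$.
\end{corollary}

The Kesten--Stigum bound in the second regime is $\mu=\sigma$. So for $\sigma\ll m\ll\sigma^2$ the SDP is tight down to half of that bound. Theorem~\ref{main} also covers the transitions $m\asymp\sigma^r$ between steps.

We do not determine the constant when $m$ is within a polylogarithmic factor of $\sqrt n$ and $\sigma$ is polynomially large. We also do not treat polylogarithmic $m$, or $p\to1$.

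\subsection{Related Previous and Parallel Work}

For bounded $k$, SDPs are known to reach the information-theoretic threshold \cite{HWX15,ABKK,PW}. Chen and Xu \cite{CX} proved recovery by convex programming for general $k$ when $\mu^2\ge C(mp\log n+nq)$. Hajek, Wu and Xu \cite{HWX16} showed that the SDP is suboptimal when $k\ge C\log n$. For a single hidden Gaussian community, their necessary and sufficient conditions have the constants $\frac12$ and $2$ in the spectral term. These are the two ends of our staircase. When $k\gg\sqrt n$, other algorithms are already known to cross the Kesten--Stigum bound \cite{CMSW,CGV}. Our results concern the SDP only.

The closest work is \cite{GFL}. We share three ideas with it: estimating a resolvent on the vertices with unusual degrees, testing with vectors that decay away from such a vertex, and selecting those vertices using only the edges in a pair of clusters. The proofs in \cite{GFL} use tree-like neighborhoods, which are unavailable at polynomial degrees. Our inequality \eqref{primal} is a primal form of the certificate of \cite{ABKK}.

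In place of trees we use matrices of self-avoiding paths, which were introduced to community detection by Massouli\'e \cite{Mas}. We analyze them by color-coding \cite{AYZ}, as is done for graph matrices in \cite{AMP}. Orthogonal polynomials of the adjacency matrix were used to analyze SDPs on bounded-degree graphs in \cite{BKM,BMR}. The polynomials attaining $\kappa_r$ are of the kind that Levenshtein used in Delsarte's linear program \cite{Lev}.

\subsection{Preliminaries}

\noindent\textbf{Notation.} We follow \cite{ABKK}. The adjacency matrix is $A$, the all-ones matrix is $J$, and $Q\bullet Q'=\Tr(Q^TQ')$. The cluster of $u$ is $P(u)$. The number of neighbors of $u$ in a set $S$ is $\delta_{u\to S}$, and $\delta_{P_s\to P_t}=\sum_{u\in P_s}\delta_{u\to P_t}$. Put
\[
\delta^{in}(u)=\delta_{u\to P(u)},\qquad \Delta(u)=\delta^{in}(u)-\max_{P_t\ne P(u)}\delta_{u\to P_t}.
\]
We write $\one_t$ for the indicator of $P_t$, $I_S$ for the coordinate projection onto $S$, $\circ$ for the entrywise product, $\|\cdot\|$ for the Euclidean or operator norm, and $\|\cdot\|_{\max}$ for the largest absolute entry. Abbreviate
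\[
L=\log n,\qquad a=mp,\qquad b=mq,\qquad d=nq\asymp\sigma^2,\qquad \Lambda=\mu+\sigma+\zeta .
\]
The notation $\tO$ hides a fixed power of $L$. The number $\eta>0$ is a small constant, and the constant in $O(\eta\Lambda)$ depends only on $c_0$. An estimate holds \emph{w.h.p.} if it has probability $1-o(1)$. It holds \emph{w.o.p.} if, with suitable constants, it fails with probability below any prescribed power of $1/n$. By passing to subsequences, we assume that all ratios we consider converge in $[0,\infty]$, and that each case distinction has the same outcome for all $n$.

\medskip\noindent\textbf{Tools.} Besides scalar concentration inequalities, we use four facts.
\begin{itemize}
\item[(T1)] An $n\times n$ symmetric matrix with independent, centered, bounded entries, whose variances sum to at most $v$ in each row, has norm $O(\sqrt v+\sqrt L)$ w.o.p.\ \cite{BvH}.
\item[(T2)] If $A_0$ is the adjacency matrix of $G(n,q)$ and $\sigma^2\gg L$, then $\|A_0-\E A_0\|\le(2+o(1))\sigma$ w.o.p.\ \cite[Theorem 2.7 and (2.4)]{BBK}.
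\item[(T3)] A convex $1$-Lipschitz function of independent $[0,1]$-valued variables is at most its mean plus $O(\sqrt L)$ w.o.p.\ \cite{BLM}.
\item[(T4)] Let $Q_i$ be independent centered $n\times n$ matrices of norm at most $\rho$, with $\|\sum\E Q_iQ_i^T\|$ and $\|\sum\E Q_i^TQ_i\|$ at most $v$. Then $\Prob(\|\sum Q_i\|\ge t)\le2n\exp(-\frac t{2\rho}\log(1+\frac{\rho t}v))$, and $\|\sum Q_i\|=O(\sqrt{vL}+\rho L)$ w.o.p.\ \cite{Tro}.
\end{itemize}
We also use the identity
\begin{equation}\label{lin}
F_iF_j=F_{|i-j|}+F_{|i-j|+2}+\dots+F_{i+j}.
\end{equation}

\noindent\textbf{Paper Organization.} Section~\ref{sec:sdp} states the SDP and four lemmas, and explains the form of the threshold. Section~\ref{sec:proof} deduces Theorem~\ref{main}, and Section~\ref{sec:adv} treats monotone adversaries. The lemmas and Corollary~\ref{cor} are proved in the Appendix.

\section{The SDP relaxation and main estimates}\label{sec:sdp}

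The relaxation is
\begin{equation}\label{sdp}
\max\ A\bullet Y\quad\text{s.t.}\quad Y\one=m\one,\quad Y[u,u]=1\ \ (\forall u),\quad Y[u,v]\ge0\ \ (\forall u,v),\quad Y\succeq0 .
\end{equation}
A feasible $Y$ has entries in $[0,1]$. Hence $E=Y-Y^*$ is nonnegative between clusters and nonpositive inside them. Its diagonal and its row sums vanish. Put
\[
\Pi=I-Y^*/m,\qquad U=\Pi Y\Pi=\Pi E\Pi\succeq0,\qquad \rho_u=\sum_{v\notin P(u)}E[u,v],
\]
and let $\bar\rho_s$ be the average of $\rho_u$ over $P_s$. Expanding $\Pi E\Pi$ gives
\begin{equation}\label{trace}
U[u,u]=\frac{2\rho_u-\bar\rho_s}m\quad(u\in P_s),\qquad \Tr U=\frac1m\sum_u\rho_u=\sum_s\bar\rho_s .
\end{equation}
In particular, $\Tr U>0$ unless $Y=Y^*$.

Obtain a graph $G_0\sim G(n,q)$ from $G$ by independently resampling, with edge probability $q$, all pairs inside a cluster and all pairs inside $P_1\cup P_2$. Let $A_0$ be its adjacency matrix and put $K=(A_0-\E A_0)/\sigma$. The off-diagonal entries of $K$ have variance $1/n$ and lie in an interval of length $1/\sigma$.

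Let $B$ be the set of vertices $u$ such that $|\delta_{u\to P_t}-\E\delta_{u\to P_t}|>\eta\Lambda$ for some $t$.

\begin{lemma}[Degrees]\label{lem:deg}
We have $\zeta\asymp\sqrt{aL}$, so $\Lambda\gtrsim L$. Moreover, w.h.p.:
\begin{itemize}
\item[(a)] Every $\delta_{u\to P_t}$ is within $O(\Lambda)$ of its mean, and every $\delta_{P_s\to P_t}/m$ is within $o(\Lambda)$ of its mean.
\item[(b)] Every $u$ has $\Delta(u)\ge\mu-\zeta1_{\{u\in B\}}-O(\eta\Lambda)$. The average of $\Delta$ over each cluster is at least $\mu-O(\eta\Lambda)$.
\item[(c)] There are sets $B^1,B^2$ of $n_0=\lceil n^{\eta/2}\rceil$ vertices, chosen independently of $K$, with the following property. For any reals $\xi_1,\dots,\xi_k$, one of the two sets consists of vertices $u$, say $u\in P_s$, for which some $t\ne s$ satisfies
\[
\xi_t\le\xi_s,\qquad \delta^{in}(u)-\delta_{u\to P_t}\le\mu-\zeta+O(\eta\Lambda).
\]
\end{itemize}
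\end{lemma}

The resampled pairs have total variance $O(a)$ in each row, and $\sqrt{a+L}=o(\Lambda)$. So (T1) gives, w.o.p.,
\begin{equation}\label{decomp}
A=qJ+(p-q)Y^*+\sigma K+H,\qquad\|H\|=o(\Lambda).
\end{equation}
If $\sigma=o(\Lambda)$, then also $\|\sigma K\|=o(\Lambda)$. Otherwise $\sigma\asymp\Lambda\gtrsim L$, and $\|K\|\le2+o(1)$ by (T2). In this case $k\gtrsim L$, because $kb\ge\sigma^2\gtrsim aL$.

Define $W_0=I$ and, for $j\ge1$,
\[
W_j[u,v]=\sum K[w_0,w_1]\cdots K[w_{j-1},w_j].
\]
The sum is over sequences of distinct vertices with $w_0=u$ and $w_j=v$, so $W_j$ has zero diagonal. Let $N_j[u,v]$ count the paths of length $j$ from $u$ to $v$ in $G_0$, and put $\ell_j=\min(\sigma^j,\sqrt n)$.

\begin{lemma}[Paths]\label{lem:path}
Suppose $\sigma\asymp\Lambda$, and fix $j\ge1$. W.h.p., uniformly over vertices and clusters:
\begin{itemize}
\item[(a)] $\|W_j-F_j(K)\|=O(\sqrt L/\sigma)$.
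\item[(b)] $\|W_j\|_{\max}$ is both $O(\sqrt L/\sigma)$ and $\tO(1/\ell_j)$. Also
\[
\|I_{P_t}W_je_u\|=o(1),\qquad\|W_j\one_t\|_\infty=\tO(k^{-1/2}+\sigma^{-j}),\qquad\|W_j\one\|_\infty=\tO(1).
\]
\item[(c)] For $u\ne v$, $\sigma^jW_j[u,v]=N_j[u,v]-(1+o(1))d^j/n$. All entries of $W_j$ are at least $-\tO(\ell_j/n)$, and $\|W_je_u\|_1=O(\ell_j)$.
\item[(d)] $\|I_BW_jI_B\|=o(1)$.
\end{itemize}
\end{lemma}

\begin{lemma}[Moments]\label{lem:mom}
Suppose $m\lll\sqrt n$ and $1\lll\sigma\asymp\Lambda$, and fix $j\ge1$. W.h.p., uniformly over feasible $Y\ne Y^*$,
\[
-o(1)\le\frac{F_j(K)\bullet U}{\Tr U}\le\frac m{\sigma^j}+o(1).
\]
\end{lemma}

\begin{lemma}[The linear program]\label{lem:LP}
(a) Let $\omega=1$ for even $r$, and $\omega=2+x$ for odd $r$. Then $\kappa_r$ is the largest zero of the orthogonal polynomial of degree $\lfloor r/2\rfloor+1$ for the weight $\omega\sqrt{4-x^2}$ on $[-2,2]$. In particular, $\kappa_r\to2$.

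(b) Suppose $\sigma\ge m^c$ for a constant $c>0$, and let $\lambda_j=\lim m/\sigma^j$. Call a probability measure $\nu$ on $[-2,2]$ \emph{admissible} if $0\le\int F_j\,d\nu\le\lambda_j$ for all $j\ge1$. Every admissible measure has a polynomial density with respect to the semicircle law. The value of \eqref{LP} converges to the largest mean $\kappa^*$ of an admissible measure.
\end{lemma}

\subsection{Why the threshold has this form}

The following explanation is informal. Moving from $Y^*$ to $Y$ loses $\mu\Tr U$ in signal and gains $\sigma K\bullet U$ from the noise. At the worst vertex, the loss is smaller by $\zeta$. A diagonal perturbation $\zeta>\sigma$ pushes the top eigenvalue of $\sigma K$ from $2\sigma$ to $\zeta+\sigma^2/\zeta$. This accounts for the formula when $\kappa=2$.

To gain the full $2\sigma$, the matrix $U$ must concentrate near the top of the spectrum of $K$, and this requires $F_j(K)$ for large $j$. However, \eqref{trace} allows only mass $m$ between clusters per unit of trace. The matrix $F_j(K)\approx W_j$ costs about $\ell_j$ of this mass. If $m\gg\sqrt n$, every $j$ is affordable. If $m\ll\sqrt n$, the coefficient of $F_j$ can be at most $m/\sigma^j$, which gives \eqref{LP}.

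\section{Proof of the main theorem}\label{sec:proof}

Take $\eta$ small in terms of $\varepsilon$ and $c_0$. We work on the event that the estimates above hold for the finitely many $j$ that we use.

\subsection{Above the threshold}

Let $Y\ne Y^*$ be feasible, and put $\bar\Pi=Y^*/m$. Then
\[
A\bullet E=A\bullet U+2A\bullet(E\bar\Pi)-A\bullet(\bar\Pi E\bar\Pi).
\]
The number $(E\one_t)_u$ equals $-\rho_u$ when $P_t=P(u)$. The other $k-1$ such numbers are nonnegative and sum to $\rho_u$. Using Lemma~\ref{lem:deg}(a) for the second estimate, we get
\[
A\bullet(E\bar\Pi)\le-\frac1m\sum_u\rho_u\Delta(u),\qquad A\bullet(\bar\Pi E\bar\Pi)=-(\mu+o(\Lambda))\Tr U .
\]
By \eqref{trace} and Lemma~\ref{lem:deg}(b),
\[
\frac2m\sum_u\rho_u\Delta(u)\ge\sum_uU[u,u]\Delta(u)+(\mu-O(\eta\Lambda))\Tr U .
\]
Now use \eqref{decomp}, the identities $J\bullet U=Y^*\bullet U=0$, and Lemma~\ref{lem:deg}(b) once more. This gives
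\begin{equation}\label{primal}
A\bullet(Y-Y^*)\le(\sigma K+\zeta I_B)\bullet U-(\mu-O(\eta\Lambda))\Tr U .
\end{equation}
We show that the right side is negative.

\medskip\noindent\textbf{The bound with $\kappa=2$.} Let $\Phi_2$ denote $\Phi$ with $\kappa=2$, and suppose $\mu\ge(1+\varepsilon)\Phi_2$. Then $\Lambda\le3\mu$, so it is enough to prove
\[
\lambda_{\max}(\sigma K+\zeta I_B)\le(1+\eta)\Phi_2+o(\Lambda).
\]
This is immediate if $\sigma=o(\Lambda)$. Otherwise put
\[
g=\frac\sigma{(1+\eta)\max(\zeta,\sigma)},\qquad z=g+\frac1g .
\]
Then $g$ stays in a compact subset of $(0,1)$, and $\sigma z\le(1+\eta)\Phi_2$. The expansion $(z-x)^{-1}=\sum_{j\ge0}g^{j+1}F_j(x)$ converges uniformly on a fixed neighborhood of $[-2,2]$. Truncating it and applying Lemma~\ref{lem:path}(a,d), we obtain
\[
\|I_B(zI-K)^{-1}I_B\|\le g+o(1)<\sigma/\zeta .
\]
Since $zI-K\succ0$, this implies $(\zeta/\sigma)I_B\prec zI-K$, as required. This step used neither (I) nor (II).

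\medskip\noindent\textbf{The staircase.} It remains to treat case (II) when $\sigma\ge m^c$, $\zeta\le\sigma$ and $(1+\varepsilon)\kappa\sigma\le\mu\le3\sigma$. Linear polynomials show that $\kappa\ge\min(\frac12,m/\sigma)$. As $\mu\le m$, it follows that $\kappa\ge\frac12$. Also $\Lambda\asymp\sigma$ and $\zeta\asymp\sqrt{(\mu+b)L}=o(\sigma)$, because $b\asymp\sigma^2/k$ and $k\ge\sqrt n$.

By weak compactness, there are $r$ and $\eta'>0$ with the following property. Every probability measure on $[-2-\eta',2+\eta']$ that satisfies the first $r$ admissibility constraints up to an error $\eta'$ has mean at most $\kappa^*+\eta$. By Lemma~\ref{lem:mom}, this applies to the measure defined by $\int f\,d\nu=f(K)\bullet U/\Tr U$. Hence $K\bullet U\le(\kappa+\eta+o(1))\Tr U$, and the right side of \eqref{primal} is negative.

\subsection{Below the threshold}

Suppose that $\mu\le(1-\varepsilon)\Phi$ and that $Y^*$ is optimal. We derive a contradiction.

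The matrix $\frac{n-m}{n-1}I+\frac{m-1}{n-1}J$ is strictly feasible, so an optimal dual solution exists. By complementary slackness, there are a diagonal matrix $D$, a vector $x$, and a symmetric entrywise nonnegative matrix $Z$ vanishing inside clusters, such that
\[
M=D+x\one^T+\one x^T-Z-(A-qJ)\succeq0,\qquad M\one_t=0\quad(\forall t).
\]
Put $\xi_t=x^T\one_t$. For $u\in P_s$ and $t\ne s$, the equations $M\one_t=M\one_s=0$ read
\begin{equation}\label{kkt}
0\le(Z\one_t)_u=mx_u+\xi_t-(\delta_{u\to P_t}-b),\qquad D[u,u]=\delta^{in}(u)-b-mx_u-\xi_s .
\end{equation}
In particular,
\begin{equation}\label{Dbound}
D[u,u]\le\delta^{in}(u)-\delta_{u\to P_t}+\xi_t-\xi_s .
\end{equation}
From $M[u,u]\ge0$ we get $(m-2)x_u+\xi_s\le O(\Lambda)$. Averaging over $P_s$ gives $\xi_s\le O(\Lambda)$. Averaging the inequality in \eqref{kkt} gives $\xi_s+\xi_t\ge-o(\Lambda)$. Substituting back, we find
\begin{equation}\label{apriori}
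|\xi_s|,\ m|x_u|,\ |D[u,u]|=O(\Lambda),\qquad\|Z\one\|_\infty=O(k\Lambda).
\end{equation}
Finally, \eqref{decomp} and $Y^*\succeq0$ show that every $T\succeq0$ satisfies
\begin{equation}\label{test}
0\le D\bullet T+2x^TT\one-Z\bullet T-\sigma K\bullet T+o(\Lambda)\Tr T .
\end{equation}

\medskip\noindent\textbf{The case $\zeta\le\sigma$.} Here $\Lambda\asymp\sigma$ and $k\to\infty$.

We may assume $\sigma\le2m$. Otherwise we are in case (II), and we decrease $q$ until $\sigma=2m$. This amounts to deleting edges between clusters, which preserves the optimality of $Y^*$ (see Section~\ref{sec:adv}). The new parameters satisfy $\zeta=O(\sqrt{mL})\le\sigma$, $\Phi=m$ and $\mu\le(1-c_0)\Phi$.

By Lemma~\ref{lem:LP}, there is a fixed polynomial $f=1+\sum_{j=1}^rc_jF_j$, nonnegative on $[-2,2]$, with all $c_j\ge0$ and $c_1\ge\kappa-\eta$. Outside case (I), we take it to be the density of an optimal admissible measure. Put
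\[
T=I+(1-\eta)\sum_{j=1}^rc_jW_j .
\]
By Lemma~\ref{lem:path}(a), $T$ is within $o(1)$ of $\eta I+(1-\eta)f(K)$ in norm, so $T\succeq0$. It has unit diagonal. Since $\|KW_j-W_{j+1}-W_{j-1}\|=o(1)$, we have $K\bullet T=(1-\eta)c_1n+o(n)$.

We claim that every entry of $T$ is at least $-m/n=-1/k$. In case (I) this follows from Lemma~\ref{lem:path}(c), because $\ell_j\lll m$. Otherwise $\sigma\le2m\lll\sqrt n$, so $q\to0$ and $d\sim\sigma^2$. The entries are then at least $-(1-\eta+o(1))\sum_jc_j\sigma^j/n$. We have $c_j\le\lambda_j$, and at most one $\lambda_j$ is finite and nonzero. Hence $\sum_jc_j\sigma^j\le(1+o(1))m$, which proves the claim.

Put $\Xi=\sum_s\xi_s=O(k\Lambda)$. Summing \eqref{kkt} gives
\[
\Tr D=n\mu-2m\Xi+o(n\Lambda),\qquad J\bullet Z=2(k-1)m\Xi+o(nk\Lambda).
\]
By the claim, $-Z\bullet T\le J\bullet Z/k$. Also $|x^TT\one|=O(n\Lambda/m)$. Thus \eqref{test} yields
\[
0\le n\mu-2m\Xi/k-(1-\eta)c_1\sigma n+o(n\Lambda).
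\]
Since $m\Xi/k=o(n\Lambda)$, we get $\mu\ge(1-\eta)(\kappa-\eta)\sigma-o(\sigma)$, a contradiction.

\medskip\noindent\textbf{The case $\zeta>\sigma$.} Here $\Lambda\asymp\zeta$. Let $B^*$ be the set that Lemma~\ref{lem:deg}(c) provides for $\xi_1,\dots,\xi_k$. For small $\eta$ it is contained in $B$. By \eqref{Dbound},
\begin{equation}\label{root}
D[u,u]\le\mu-\zeta+O(\eta\Lambda)\qquad(u\in B^*).
\end{equation}
If $\sigma=o(\Lambda)$, then $\Phi\sim\zeta$, and \eqref{root} contradicts $M[u,u]\ge0$. So assume $\sigma\asymp\Lambda$.

We have $\zeta^2\asymp(\mu+b)L=O(\zeta L+\zeta^2L/k)$. Therefore
\begin{equation}\label{dich}
k\le L^2\qquad\text{or}\qquad\sigma=O(L).
\end{equation}
Fix a large integer $r$, and put
\[
g=\frac\sigma\zeta,\qquad S_r=\sum_{j=0}^rg^{2j},\qquad y_u=\sum_{j=0}^rg^jW_je_u,\qquad T=\frac1{n_0}\sum_{u\in B^*}y_uy_u^T .
\]
We estimate the terms of \eqref{test} in turn. By \eqref{lin} and Lemma~\ref{lem:path}(a),
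\[
\|y_u\|^2=S_r+o(1),\qquad\sigma y_u^TKy_u=2\zeta(S_r-1)+o(\Lambda).
\]

Let $t^*$ minimize $\xi_t$. By \eqref{Dbound}, $D[v,v]\le\mu+O(\eta\Lambda)$ for $v\notin B\cup P_{t^*}$. By Lemma~\ref{lem:path}(b,d), the restriction of $y_u-e_u$ to $B\cup P_{t^*}$ has norm $o(1)$. The $u$-th coordinate of $y_u$ is $1$. With \eqref{apriori} and \eqref{root}, this gives
\[
D\bullet T\le(\mu+O(\eta\Lambda))S_r-\zeta+o(\Lambda).
\]
Next, $|x^Ty_u|\,|\one^Ty_u|=\tO(\Lambda\ell_r/m)=o(\Lambda)$, because \eqref{dich} implies $\ell_r\lll m$.

It remains to show that $Z\bullet T\ge-o(\Lambda)$. Split $W_ie_u$ and $W_je_u$ into positive and negative parts. Lemma~\ref{lem:path}(c) and the row-sum bound in \eqref{apriori} give
\[
(W_ie_u)^TZ(W_je_u)\ge-\tO(\Lambda\ell_i\ell_j/m)\qquad(0\le i,j\le r).
\]
By \eqref{dich}, the right side is $o(\Lambda)$ unless $k\le L^2$ and both $\ell_i$ and $\ell_j$ are $n^{1/2-o(1)}$.

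For such a pair $i,j$ we average over $u$. Here $\sigma\ge n^c$, and the entries of $W_i$ and $W_j$ are at most $n^{-1/2+o(1)}$ in absolute value. For $v\ne w$, the average of $W_i[v,u]W_j[u,w]$ over all $u$ is $(W_iW_j)[v,w]/n$. By \eqref{lin} and Lemma~\ref{lem:path}(a,b), this is $O(\sqrt L/(\sigma n))$. The sets $B^1,B^2$ are independent of $K$, whose law is invariant under permutations. So each of them may be regarded as a uniformly random set of size $n_0$. By Hoeffding's inequality, w.h.p.\ the averages over these sets differ from the full average by at most $n^{-1+o(1)}/\sqrt{n_0}$, for all $v,w$.

Thus the off-diagonal entries of $n_0^{-1}W_iI_{B^*}W_j$ are at most $n^{-1-\Omega(1)}$ in absolute value. The matrix $Z$ has zero diagonal and $J\bullet Z=\tO(n\Lambda)$, so this pair also contributes $o(\Lambda)$.

Inserting these estimates into \eqref{test} and dividing by $S_r$ gives
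\[
\mu\ge\zeta(2-1/S_r)-O(\eta\Lambda).
\]
Finally, $1/S_r=1-g^2+g^{2r+2}/S_r\le1-g^2+\frac1{r+1}$. Hence $\mu\ge\zeta+\sigma^2/\zeta-\frac\zeta{r+1}-O(\eta\Lambda)$. This is a contradiction for large $r$ and small $\eta$. \qed

\section{Note about the Monotone Adversary}\label{sec:adv}

In the model of Feige and Kilian \cite{FK}, an adversary may add edges inside clusters and delete edges between them. The resulting matrix $A'$ satisfies $(A'-A)\bullet(Y-Y^*)\le0$ for every feasible $Y$, by the sign pattern of $Y-Y^*$. So optimality and unique optimality of $Y^*$ are both preserved, as in \cite{FK,ABKK}. The adversary may also leave the graph unchanged. Hence Theorem~\ref{main} gives the threshold of \eqref{sdp} in this model as well.

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:deg}}

Bernstein's inequality and $a\ge c_0L$ give $\zeta=O(\sqrt{aL})$. For the lower bound, use the standard estimate $\Prob(\Bin(m,p)\le a-t)\ge ce^{-Ct^2/a}$, valid for $0\le t\le a/2$ and $p\le1-c_0$, together with $\Prob(\Bin(m,q)\ge b-1)\ge\frac12$.

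The law of $X$ is log-concave on $\mu+\mathbb Z$, so $h(x)=-\log\Prob(X\ge x)$ is convex on this lattice. We have $h(x)\le\log4$ for $x\le-2$, and $h(\zeta)<L\le h(\zeta+1)$. Since $\zeta\to\infty$, convexity gives
\begin{equation}\label{tails}
\Prob(X\ge(1+\eta)\zeta)\le n^{-1-\eta+o(1)},\qquad\Prob(X\ge(1-\eta)\zeta)\ge n^{-1+\eta-o(1)} .
\end{equation}

Consider a binomial variable with variance at most $\theta\Lambda^2/L$. By Bennett's inequality, it deviates from its mean by $\eta\Lambda$ with probability at most
\begin{equation}\label{bennett}
2\exp\Big(-\frac{\eta\Lambda}2\log\Big(1+\frac{\eta L}{\theta\Lambda}\Big)\Big)\le2n^{-\psi(\eta,\theta)} .
\end{equation}
Here $\psi>0$, and $\psi\to\infty$ as $\theta\to0$. Indeed, the bound decreases in $\Lambda$, and $\Lambda\gtrsim L$.

For every $\delta_{u\to P_t}$ we may take $\theta=O(1)$. If $k>L^2$ and $P_t\ne P(u)$, we may take $\theta=O(1/L)$, since $b\asymp\sigma^2/k$. So for $k>L^2$, w.o.p.\ all degrees to other clusters are $b+o(\Lambda)$. For every $k$, a union bound over $t$ now gives $\Prob(u\in B)\le n^{-c}$ with $c=c(\eta)>0$.

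(a) This is Bernstein's inequality.

(b) The pointwise bound is clear for $u\notin B$. For the other vertices, apply \eqref{tails} and a union bound. If $k\le L^2$, take the union over all pairs $(u,t)$. If $k>L^2$, one $t$ for each $u$ is enough, by the previous paragraph.

The cluster averages of $\delta^{in}$ are $a+o(\Lambda)$ by (a). The cluster averages of the largest degree to another cluster are at most $b+O(\eta\Lambda)$. We have shown this for $k>L^2$. For $k\le L^2$ it follows from (a), because $|B|\le n^{1-c/2}=o(m)$ w.h.p.

(c) Let $S$ contain $\lfloor m/L\rfloor$ vertices from each cluster. By \eqref{bennett}, w.o.p.\ every $\delta_{u\to S\cap P_t}$ is within $o(\Lambda)$ of its mean.

Suppose $k\le L^2$. For $u\in S\cap P_1$, center the variable $\delta_{u\to P_2\setminus S}-\delta_{u\to P_1\setminus S}$. These variables are independent. By \eqref{tails}, each exceeds $\zeta-2\eta\Lambda$ with probability at least $n^{-1+\eta-o(1)}$. Since $|S\cap P_1|=n^{1-o(1)}$, w.h.p.\ at least $n_0$ of them do so, and the first $n_0$ such vertices form $B^1$. Define $B^2$ by exchanging $P_1$ and $P_2$. Use $B^1$ if $\xi_2\le\xi_1$, and $B^2$ otherwise.

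Suppose $k>L^2$. Use instead the centered variables $-\delta_{u\to P(u)\setminus S}$ for $u\in S$. They are independent and satisfy the same tail bound, because degrees to other clusters are $b+o(\Lambda)$. Select $B^1$ from the first $\lfloor k/2\rfloor$ clusters and $B^2$ from the rest. Let $t$ minimize $\xi_t$, and use a set that misses $P_t$.

In both cases the sets depend only on pairs that were resampled in $G_0$. \qed

\subsection{Proof of Lemma~\ref{lem:path}}

Color the vertices independently and uniformly with $0,\dots,R-1$, where $R$ is a large constant. Let $V_c$ be the color classes and put $K_{cc'}=I_{V_c}KI_{V_{c'}}$. Consider a sum over the injective embeddings of a fixed graph with $h$ vertices. It equals $R^h$ times the average, over colorings, of the sum over embeddings with prescribed distinct colors. For example,
\[
W_j=R^{j+1}\,\E_{\rm col}\,[K_{01}K_{12}\cdots K_{j-1,j}].
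\]
All our quantities are polynomially bounded. So by Fubini's theorem and Markov's inequality, a norm bound that holds w.o.p.\ for each coloring holds w.o.p.\ for the average.

A \emph{chain} of length $j$ is a product $Q=K_{c_0c_1}\cdots K_{c_{j-1}c_j}$ in which the sets $\{c_{i-1},c_i\}$ are distinct pairs. A chain of length $0$ is a projection $I_{V_c}$. For a fixed coloring, the factors of a chain are independent, and they have norm at most $3$ w.o.p.

Write $Q=K_{c_0c_1}Q'$ and condition on $Q'$. For a fixed set $S$ and a fixed vertex $u$, (T3) gives, w.o.p.,
\begin{equation}\label{ch1}
\|I_SQe_u\|=O\big(\sqrt{|S|/n}+\sqrt L/\sigma\big).
\end{equation}
For a fixed vector $y$, Bernstein's inequality gives $\|Qy\|_\infty=O(\sqrt{L/n}\,\|y\|+(L/\sigma)\|Q'y\|_\infty)$. By induction, w.o.p.,
\begin{equation}\label{ch2}
\|Qy\|_\infty=\tO\big(\|y\|/\sqrt n+\sigma^{-j}\|y\|_\infty\big).
\end{equation}

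(b) Apply \eqref{ch1} with $|S|=1$ and with $S=P_t$. Apply \eqref{ch2} with $y=e_u$, $\one_t$ and $\one$.

(a) By Bernstein's inequality, the row sums of $K\circ K$ are $1+O(\sqrt L/\sigma)$. The entry $(KW_j)[u,v]$ is a sum over sequences $u,w_0,\dots,w_j=v$ with distinct $w_i$. The terms in which $u$ differs from every $w_i$ give $W_{j+1}$. The terms with $u=w_0$ vanish.

For $i\ge2$, the terms with $u=w_i$ describe a cycle at $u$ followed by a path. After coloring, they give $\diag(Q)Q''$ for chains $Q$ and $Q''$, where $Q$ has length $i+1$. By \eqref{ch1}, this has norm $O(\sqrt L/\sigma)$.

The terms with $u=w_1$ give $\diag((K\circ K)\one)\,W_{j-1}$, minus corrections in which $w_0=w_i$ for some $2\le i\le j$. After coloring, each correction has the form $(Q\circ K\circ K)Q''$, where $Q$ is a chain of length $i-1$. Bounding row and column sums gives $\|Q\circ K\circ K\|=O(\|Q\|_{\max})=O(\sqrt L/\sigma)$.

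Thus $\|KW_j-W_{j+1}-W_{j-1}\|=O(\sqrt L/\sigma)$. Since $W_0=I$ and $W_1=K$, part (a) follows by induction.

(c) All degrees of $G_0$ are $(1+o(1))d$ w.o.p. Expand each factor $\sigma K[w,w']=A_0[w,w']-q$, and let $S$ be the set of edges of the path at which we choose $-q$. The term $S=\emptyset$ is $N_j[u,v]$.

If $S\ne\emptyset$, removing $S$ leaves $|S|+1$ subpaths, one anchored at $u$ and another at $v$. Embedding them one vertex at a time gives $(1+o(1))n^{|S|-1}d^{j-|S|}$ choices. So this term equals
\begin{equation}\label{forest}
(-1)^{|S|}(1+o(1))\,d^j/n .
\end{equation}
The signs sum to $-1$, which proves the identity.

The identity gives $W_j[u,v]\ge-O(\sigma^j/n)$ and $\|W_je_u\|_1=O(\sigma^j)$. If $\sigma^j>\sqrt n$, use instead $\|W_j\|_{\max}=\tO(n^{-1/2})$ and $\|W_je_u\|_1\le\sqrt n\|W_j\|$.

(d) The difficulty is that $B$ depends on $K$. Let $Q=K_{01}\cdots K_{j-1,j}=K_{01}Q'$ and $V'=V_0\cup\dots\cup V_j$. For all but a fraction $o(1)$ of the colorings, $|V'\cap P_t|\le2(j+1)m/R$ for every $t$. Fix such a coloring.

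If $R$ is large enough, \eqref{bennett} shows that w.h.p.\ no $\delta_{u\to P_t\cap V'}$ deviates from its mean by more than $\eta\Lambda/2$. Then $B\cap V'\subseteq B'$, where $B'$ is the set of $u\in V'$ for which some $\delta_{u\to P_t\setminus V'}$ deviates by more than $\eta\Lambda/2$. The set $B'$ is independent of the factors of $Q$. As in the proof of Lemma~\ref{lem:deg}, $|B'|\le n^{1-c}$ w.h.p.\ for some $c>0$.

Condition on $B'$ and $Q'$, and write
\[
I_{B'}QI_{B'}=\sum_{u\in B'\cap V_0,\ w\in V_1}K[u,w]\;e_u\,(e_w^TQ'I_{B'}).
\]
We may apply (T4) with $\rho=O(1/L)$ and $v=O(n^{-c})$. For fixed $t>0$, the norm exceeds $t$ with probability $e^{-\Omega(L^2)}$.

So $\|I_BQI_B\|\to0$ in probability, jointly over the graph and the coloring. This norm is at most $3^j$ when $\|K\|\le3$. Averaging over colorings proves (d). \qed

\subsection{Proof of Lemma~\ref{lem:mom}}

Rescale $E$ and $U$ so that $\Tr U=1$. For a matrix $Q$, let $Q^o$ be its part between clusters. By \eqref{trace}, $E^o\ge0$ has total mass $m$, and the absolute entries of $E$ sum to $2m$.

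Let $\|Q\|_\square$ be the largest $\ell_1$ norm of the restriction of a row or column of $Q$ to one cluster. Then $\|Q-Q^o\|\le\|Q\|_\square$, and the entries of $Q^o-\Pi Q^o\Pi$ are at most $3\|Q\|_\square/m$ in absolute value. Since $Q\bullet E^o=Q^o\bullet E$ and $Q^o\bullet U=(\Pi Q^o\Pi)\bullet E$, we obtain
\begin{equation}\label{transfer}
|Q\bullet E^o-Q\bullet U|\le7\|Q\|_\square .
\end{equation}
By Lemma~\ref{lem:path}(a), it is enough to estimate $W_j\bullet U$. Put $\ell=(m\sqrt n)^{1/2}$, so that $m\lll\ell\lll\sqrt n$.

If $\sigma^j\ge\ell$, then $m\|W_j\|_{\max}=\tO(m/\ell)=o(1)$. Hence $W_j\bullet U=o(1)$ by \eqref{transfer}.

Now suppose $\sigma^j<\ell$. For $i\le j$ we have $d^i\lll n$, and $\|N_i\|_{\max}=\tO(1)$ by Lemma~\ref{lem:path}(b,c). Put $\bar N=\sigma^{-j}N_j+(\sigma^j/n)J$. The same lemma gives $|W_j|\le C\bar N$ entrywise, and
\[
\|\bar N\|_\square=\tO(k^{-1/2}+\sigma^{-j}+m\sigma^j/n)\lll1 .
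\]
Therefore, by \eqref{transfer} and Lemma~\ref{lem:path}(c),
\begin{equation}\label{count}
W_j\bullet U=\sigma^{-j}N_j\bullet E^o+o(1).
\end{equation}
This proves the lower bound. It also shows that $\sigma^{-j}N_j\bullet E^o=O(1)$. The upper bound would follow if $N_j$ had entries at most $1$, so we must discard the pairs joined by several paths.

If two distinct paths of length $j$ join $u$ to $v$, then each has an \emph{ear} contained in the other. An ear is a path of length $i\le j$ that shares its two endpoints, but no other vertex and no edge, with the main path. Let $\Gamma$ range over the finitely many shapes consisting of a main path of length $j$ and an ear. Define $N_\Gamma[u,v]$ and $W_\Gamma[u,v]$ by summing the product of the entries of $A_0$, respectively $K$, over the injective embeddings that send the ends of the main path to $u$ and $v$. Then, entrywise,
\[
N_j\le J+\sum_\Gamma N_\Gamma,\qquad N_\Gamma\le\tO(1)\,N_j .
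\]
Since $J\bullet E^o=m$, it remains to prove $\sigma^{-j}N_\Gamma\bullet E^o=o(1)$ for each $\Gamma$.

Expand $\sigma^{j+i}W_\Gamma$ as in \eqref{forest}, embedding the main path first and the ear second. If a factor $-q$ is chosen on the ear, the ear has total weight $O(d^i/n)$. In every case its total weight is $\tO(1)$. If a factor $-q$ is chosen on the main path, that path has total weight $O(d^j/n)$. Hence, entrywise,
\[
|\sigma^iW_\Gamma-\sigma^{-j}N_\Gamma|\le O(d^i/n)\,\sigma^{-j}N_j+\tO(\sigma^j/n)\,J .
\]
The right side has inner product $o(1)$ with $E^o$. We also get $|\sigma^iW_\Gamma|\le\tO(1)\bar N$, so $\|\sigma^iW_\Gamma\|_\square=o(1)$. By \eqref{transfer},
\[
\sigma^{-j}N_\Gamma\bullet E^o\le\sigma^i\|W_\Gamma\|+o(1).
\]

After coloring, $W_\Gamma$ becomes $Q_1(Q\circ Q')Q_2$ for four independent chains. Here $Q'$ is the ear, and $Q=K_{cc'}Q''$ is the part of the main path between the endpoints of the ear. Condition on $Q'$ and $Q''$. Let $D_u$ be the diagonal matrix formed from row $u$ of $Q'$. Then
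\[
Q\circ Q'=\sum_{u\in V_c,\ w\in V_{c'}}K[u,w]\;e_u\,(e_w^TQ''D_u).
\]
By \eqref{ch2}, each term has norm $O(\|Q'\|_{\max}/\sigma)=\tO(\sigma^{-i-1})$. The two variances in (T4) are at most
\[
\frac1n\max_u\|Q''D_u\|_F^2\qquad\text{and}\qquad\frac{\|Q''\|^2}n\Big\|\sum_uD_u^2\Big\| .
\]
Both are $O(1/n)$, because the rows and columns of $Q'$ have bounded Euclidean norm. Thus
\[
\sigma^i\|W_\Gamma\|=\tO(\sigma^i/\sqrt n+1/\sigma)=o(1).\qquad\qed
\]

\subsection{Proofs of Lemma~\ref{lem:LP} and Corollary~\ref{cor}}

\begin{proof}[Proof of Lemma~\ref{lem:LP}]
(a) All integrals here are against the semicircle law, so $f=1+\sum c_jF_j$ has $\int f=1$ and $\int xf=c_1$. Let $G_i$ be the orthogonal polynomials for the weight $\omega$, with positive leading coefficients. Put $h=\lfloor r/2\rfloor$, and let $z$ be the largest zero of $G_{h+1}$.

There is a quadrature rule with positive weights that is exact in degree $r+1$, and whose nodes are the zeros of $G_{h+1}$, together with $-2$ when $r$ is odd (Gauss and Gauss--Radau quadrature). So every $f$ of degree at most $r$ that is nonnegative on $[-2,2]$ satisfies $\int(z-x)f\ge0$. Equality holds when $f$ is proportional to $\omega\,(G_{h+1}/(x-z))^2$, by orthogonality.

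We must check that this $f$ has nonnegative coefficients. By the Christoffel--Darboux formula, $G_{h+1}/(x-z)$ is a positive combination of $G_0,\dots,G_h$. So it suffices to check $\omega G_iG_{i'}$ for $i'\le i$. For even $r$, this is \eqref{lin}. For odd $r$ we may take
\[
G_i=\sum_{j\le i}(-1)^{i-j}(j+1)F_j,\qquad\text{so that}\qquad\omega G_i=(i+2)F_i+(i+1)F_{i+1}.
\]
By \eqref{lin}, the coefficient of $F_t$ in $\omega G_iG_{i'}$ is
\[
\sum_{j=j_0}^{i'}(-1)^{i'-j}(j+1)w_j,\qquad j_0=\min(|t-i|,|t-i-1|),\quad w_j\in\{i+1,i+2\}.
\]
The numbers $(j+1)w_j$ are nondecreasing for $j\le i$, so this alternating sum is nonnegative.

The listed values of $\kappa_r$ follow from $G_1=2x-1$, $G_2=3x^2-2x-2$ and the zeros of $F_{h+1}$.

(b) We have $\lambda_j=0$ for all large $j$. So an admissible $\nu$ has the same moments as the polynomial density $1+\sum_j(\int F_j\,d\nu)F_j$, and hence has this density. Weak limits of feasible densities in \eqref{LP} are admissible, so $\limsup\kappa\le\kappa^*$. Conversely, multiplying the coefficients $c_j$ of an admissible density by $1-\eta$ makes it feasible for all large $n$.
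\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Recall that $\zeta\asymp\sqrt{(\mu+b)L}$ and $b\asymp\sigma^2/k$. In the first two regimes, $k\gg L$ and $\sigma\gg L$, so $\zeta=o(\mu+\sigma)$. Hence either $\Phi=\kappa\sigma$, or $\mu\gg\max(\Phi,\sigma)$. In the second regime, $\kappa\to\kappa_r$ by Lemma~\ref{lem:LP}(b).

In the third regime, if $\mu\gg\sqrt{bL}$ then $\mu\gg\Phi$. Otherwise $p\sim q$ and $1-p\sim1-q$. Since $b\gg L$, Cram\'er's moderate deviation estimate gives $\zeta\sim2\sqrt{b(1-q)L}$. Also $\sigma^2=(\gamma+o(1))\,b(1-q)L$. Substituting these into $\Phi$ gives the stated value.
\end{proof}

\end{document}
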